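# Central zeros of zeta functions and discriminants

Claude

*Autonomous unpublished manuscript*

Bourgain, Clozel and Kahane [3] tied their sign uncertainty principle to the real zeros of Dedekind zeta functions. The growth of their constants $B_d$ and the role of the Schwartz class have since been settled [13], [18]. We take up the arithmetic side, where they worked with a single zero found by Armitage [1]. How many zeros can the zeta function of a field of discriminant $D$ have at $s=\frac12$?

The only known cause of such zeros is the sign of a functional equation. We prove that, among Galois fields whose root discriminant tends to infinity, the number of zeros forced by signs has maximal order exactly
$$\frac14\,\frac{\log D}{\log\log D}.$$
This is half of what the generalized Riemann hypothesis (GRH) allows. The proof uses no unproved hypothesis.

Section 1 sets up the problem and constructs fields that reach this order. Section 2 gives the matching upper bound, by class field theory and a proposition on finite groups.

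In Section 3 we show that the order $\log D/\log\log D$ is still reached in towers of bounded root discriminant. The towers of [3] were only shown to carry one real zero.

Section 4 proves the proposition on finite groups.

## 1. The problem and a lower bound

Let $F\ne\mathbb Q$ be a number field. Write $d$ for its degree, $D$ for the absolute value of its discriminant, $\delta=\delta_F=D^{1/d}$, and
$$r(F)=\operatorname{ord}_{s=1/2}\zeta_F(s).$$
Recall that $\delta\ge\sqrt3$, that $\delta$ does not decrease in extensions, and that $\delta_{EE'}\le\delta_E\delta_{E'}$.

Under GRH one has the classical bound
$$r(F)\le\Big(\frac12+o(1)\Big)\frac{\log D}{\log\log D}\qquad(D\to\infty).\tag{1.1}$$
Indeed, apply Weil's explicit formula [12, §2] to $(1-|x|/T)_+$. Discard the primes and the non-central zeros by positivity. For large $T$ the archimedean terms are negative, so $Tr(F)\le\log D+16\cosh(T/2)/T$. Now take $T=2\log\log D$. See also [19, Proposition 3].

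Suppose that $F$ is Galois with group $G$, so that $\zeta_F(s)=\prod_\rho L(s,\rho)^{\dim\rho}$. A self-dual irreducible $\rho$ has root number $W(\rho)=\pm1$, and the order of $L(s,\rho)$ at $\frac12$ is odd when $W(\rho)=-1$. The number of forced zeros is
$$r_0(F)=\sum_{\rho\simeq\bar\rho,\ W(\rho)=-1}\dim\rho .$$
It is commonly expected that $r(F)=r_0(F)$. We neither prove nor use this.

**Problem.** What is the maximal order of $r_0(F)$ in terms of $D$?

Fröhlich [4] found infinitely many quaternion fields with $r_0>0$. Bailleul [2] constructed, under GRH, generalized quaternion fields with $r_0\ge d/4$ and $\log D=O(d\log d)$. These give the order of magnitude in (1.1), conditionally and with unbounded $\delta$. For elliptic curves over function fields, Ulmer [17] showed that the analogue of (1.1) is sharp. Using signs in dihedral families to produce many zeros is a familiar idea [10], [14], and our constructions follow it. The main new ingredient is the upper bound of Section 2.

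We count zeros by the following principle.

**(1.2)** *Let $F$ be Galois and $K\subset F$, and suppose that every irreducible representation of $\mathrm{Gal}(F/K)$ is monomial. Let $\theta_1,\dots,\theta_t$ be distinct irreducible representations whose inductions to $\mathbb Q$ are self-dual with root number $-1$. Then $r(F)$ and $r_0(F)$ are both at least $\sum\dim\theta_i$.*

For $r$, note that all factors of $\zeta_F=\prod L(s,\theta)^{\dim\theta}$ are Hecke $L$-functions, hence holomorphic at $\frac12$. For $r_0$, note that $W(\rho)W(\bar\rho)=1$. Each $\operatorname{Ind}\theta_i$ therefore has a self-dual constituent of sign $-1$, and the regular representation of $G$ contains $\bigoplus(\dim\theta_i)\operatorname{Ind}\theta_i$.

The root number is a product of local factors. The only local formula we need [16, §3] is
$$W_v(\sigma\oplus\bar\sigma)=(\det\sigma)(-1).\tag{1.3}$$

Let $N$ be Dedekind's quaternion field, generated by $\sqrt{(2+\sqrt2)(3+\sqrt3)}$. It has group $Q_8$, contains $\sqrt2$ and $\sqrt3$, and is unramified outside $2$ and $3$. Let $\pi$ be its irreducible representation of degree $2$. Then $\det\pi=1$.

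**Lemma 1.** *Let $k/\mathbb Q$ be Galois of odd degree and $K=k(\sqrt{-15})$. Let $L/K$ be abelian of odd degree and unramified above $3$. Suppose that $L/k$ is Galois and that $\mathrm{Gal}(K/k)$ acts on $A=\mathrm{Gal}(L/K)$ by inversion. For every character $\psi$ of $A$, put $\tau=\operatorname{Ind}_K^k\psi$. Then $\pi|_k\otimes\tau$ is self-dual with root number $-1$.*

*Proof.* The representation $\tau$ is self-dual, and its determinant is the quadratic character $\omega$ of $K/k$. We compare $W_v=W_v(\pi\otimes\tau)$ with $\omega_v(-1)$.

If $v\mid2$, then $v$ splits in $K$, because $-15\equiv1\pmod8$. So $\tau_v=\nu\oplus\bar\nu$, and (1.3) gives $W_v=\nu^2(-1)=1=\omega_v(-1)$.

If $v\nmid6$, including $v$ real, then $\pi_v=\mu\oplus\bar\mu$. So $W_v=\det(\tau_v\otimes\mu)(-1)=\omega_v(-1)$.

Let $v\mid3$. Since $k_v$ has odd degree over $\mathbb Q_3$, the character $\omega_v$ is ramified and $-1$ is not a square in the residue field. Hence $\omega_v(-1)=-1$. The extension $k_v(\sqrt2,\sqrt3)$ has degree $4$, so it contains every quadratic extension of $k_v$. Therefore $\pi_v\otimes\omega_v\simeq\pi_v$.

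The inertia group of $L/k$ at $v$ is generated by an involution that inverts $A$. The decomposition group centralizes this involution, so it meets $A$ trivially. Thus $\tau_v=1\oplus\omega_v$, and
$$W_v=W_v(\pi_v\oplus\pi_v)=1=-\omega_v(-1).$$
Finally $\prod_v\omega_v(-1)=1$, and the number of places above $3$ is odd. ∎

**Theorem 1.** *There is a sequence of Galois fields with $d\to\infty$, $\delta\le d^{1+o(1)}$ and $\min(r,r_0)\ge d/4$. For these fields,*
$$\min\big(r(F),r_0(F)\big)\ge\Big(\frac14-o(1)\Big)\frac{\log D}{\log\log D}.$$

*Proof.* Lemma 1 with $k=\mathbb Q$ and $\psi=1$ gives $W(\pi)W(\pi\otimes\omega)=-1$. Let $\pi'$ be whichever of these two representations has sign $-1$. Its image is again $Q_8$. So, with $K=\mathbb Q(\sqrt2)$, we have $\pi'=\operatorname{Ind}_K^{\mathbb Q}\chi_0=\operatorname{Ind}_K^{\mathbb Q}\chi_0^{-1}$, where $\chi_0$ has order $4$ and $\chi_0^2$ defines $K(\sqrt3)$.

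For odd $n$ write $(1+\sqrt2)^n=f+e\sqrt2$. Then $f^2-2e^2=-1$. It follows that $f$ is odd and that every prime dividing $f$ splits in $K$. In particular $3\nmid f$. Moreover
$$(1+\sqrt2)^{2n}=1+2f^2+2fe\sqrt2\equiv1\pmod f .$$
By the class number formula for orders, the ring class group of conductor $f$ has order at least $\varphi(f)/2n=f^{1-o(1)}$.

Its characters $\psi$ are trivial on the idèles of $\mathbb Q$ and unramified outside $f$, including at infinity. They are therefore trivial at inert primes, and of order at most $2$ at the prime above $2$. Choose a place $w_p$ above each $p\mid f$. Let $\Psi$ be the subgroup, of index at most $4$, defined by
$$\psi_{(\sqrt2)}=1,\qquad\prod_{p\mid f}\psi_{w_p}(-1)=1 .$$

For $\psi\in\Psi$ the representation $\operatorname{Ind}(\chi_0^{\pm1}\psi)$ has trivial determinant, so it is self-dual. At a place that does not split, it agrees with $\pi'$. At a split place below $w$, (1.3) shows that its local sign is that of $\pi'$ multiplied by $\psi_w(-1)$. Its root number is therefore $-1$.

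Let $F$ be the abelian extension of $K$ defined by $\chi_0$ and $\Psi$. It is Galois over $\mathbb Q$. The character $\chi_0^2$ is ramified at $3$, so it is not in $\Psi$, and $d=8|\Psi|\ge f^{1-o(1)}$. By (1.2), both $r$ and $r_0$ are at least $2|\Psi|=d/4$. The conductor–discriminant formula gives $\delta=O(f)$. ∎

## 2. Upper bound for $r_0$

In this section $\eta(\delta)$ denotes a bounded nonnegative function of $\delta\ge\sqrt3$ alone, which tends to $0$ at infinity. It may change from one formula to the next.

A group of order $d$ has few representations of large degree, since $\sum(\dim\rho)^2=d$. The next statement, proved in Section 4, says that it can have many self-dual representations of small degree only through a large dihedral subquotient.

**Proposition 1.** *There is an absolute constant $C$ with the following property. Let $G$ be a group of order $d$, and let $1\le J\le\Lambda$. Suppose that*
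$$\sum_{\rho\simeq\bar\rho,\ \dim\rho\le J}\dim\rho\ \ge\ \frac d\Lambda ,$$
*the sum being over irreducible representations. Then there are a subgroup $H$ of index at most $J$, and an element $g$ normalizing $H$ with $g^2\in H$, such that at least $d\,e^{-C\Lambda}$ linear characters of $H$ satisfy $\chi^g=\chi^{-1}$.*

Class field theory limits the size of such a subquotient.

**Lemma 2.** *Let $K$ have degree $m$, and let $k\subset K$ with $[K:k]\le2$. Let $L/K$ be abelian with group $A$, and Galois over $k$. Suppose that some $g\in\mathrm{Gal}(L/k)$, whose image generates $\mathrm{Gal}(K/k)$, acts on $A$ by inversion. If $\delta\ge\max(\delta_L,\sqrt3)$, then*
$$\log|A|\le\Big(\frac12+\eta(\delta)\Big)\,m\log\delta .$$

*Proof.* We may assume that $\delta$ is large. Let $S$ be the set of primes of $K$ that ramify in $L$. For $\mathfrak p\in S$, let $U_{\mathfrak p}=U_{\mathfrak p,0}\supset U_{\mathfrak p,1}\supset\cdots$ be the filtration of the local units, and let $I_{\mathfrak p,i}$ be the image of $U_{\mathfrak p,i}$ in $A$. The conductor–discriminant formula reads
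$$\log D_K+\sum_{\mathfrak p\in S}c_{\mathfrak p}\log N\mathfrak p=m\log\delta_L,\qquad c_{\mathfrak p}=\sum_{i\ge0}\Big(1-\frac1{|I_{\mathfrak p,i}|}\Big).\tag{2.1}$$
Here $c_{\mathfrak p}\ge\frac12$, and $K$ has at most $my$ primes of norm at most $y$. Taking $y=\sqrt{\log\delta}$, we find
$$|S|=O\big(m\log\delta/\log\log\delta\big).\tag{2.2}$$

Let $I\subset A$ be generated by the inertia groups $I_{\mathfrak p,0}$, and let $I^2$ be its subgroup of squares. We bound $A/I$, $I/I^2$ and $I^2$ in turn.

First, $|A/I|\le2^mh_K$. Every ideal class contains an integral ideal of norm at most $D_K^{1/2}$, so $h_K\le D_K^{s/2}\zeta(s)^m$ for $s>1$. With $s=1+1/\log\delta$ this gives
$$\log|A/I|\le\tfrac12\log D_K+O(m\log\log\delta).\tag{2.3}$$

Next,
$$|I/I^2|\le\prod_{\mathfrak p\in S}|U_{\mathfrak p}/U_{\mathfrak p}^2|\le2^{|S|+m}.\tag{2.4}$$

Finally, put $T=\log\log\delta$, and let $i_{\mathfrak p}$ be the least $i$ with $|I_{\mathfrak p,i}|\le T$. Then $c_{\mathfrak p}\ge(1-1/T)\,i_{\mathfrak p}$. We claim that
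$$|I^2|\le\prod_{\mathfrak p\in S}2T\,(N\mathfrak p)^{i_{\mathfrak p}/2}.\tag{2.5}$$
If $K=k$, then $g\in A$, so $A$ has exponent at most $2$ and the claim is clear. Suppose $K\ne k$.

If $\mathfrak p\ne\mathfrak p^g$, these two primes have the same groups $I_{\mathfrak p,i}$, because $g$ acts by inversion. Together they contribute one inertia group, of order at most $T(N\mathfrak p)^{i_{\mathfrak p}}$.

If $\mathfrak p=\mathfrak p^g$, let $v$ be the place of $k$ below it, with residue field of order $q$. The image of $U_v$ in $A$ is both fixed and inverted by $g$, so its square is trivial. Hence
$$|I_{\mathfrak p,0}^2|\le T\,|U_{\mathfrak p}/U_vU_{\mathfrak p,i}|,\qquad i=i_{\mathfrak p}.$$
For $i\ge1$ the last order is $(q+1)q^{i-1}$ if $v$ is inert, and $q^{\lfloor i/2\rfloor}$ if $v$ is ramified. In every case it is at most $2(N\mathfrak p)^{i/2}$. This proves (2.5).

Combining (2.1) and (2.3)–(2.5),
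$$\log|A|\le\frac{m\log\delta}{2(1-1/T)}+|S|\log(4T)+O(m\log\log\delta).$$
The lemma now follows from (2.2). ∎

**Theorem 2.** *For every Galois number field $F\ne\mathbb Q$,*
$$r_0(F)\le\Big(\frac14+\eta(\delta)\Big)\frac{\log D}{\log\log D}.$$
*Consequently, over Galois fields,*
$$\limsup_{\delta\to\infty}\ r_0(F)\,\frac{\log\log D}{\log D}=\frac14 .$$

*Proof.* Let $\Sigma$ be the sum of the degrees of the self-dual irreducible representations of $G$. Orthogonal representations have root number $+1$, by the theorem of Fröhlich and Queyrut [5]. By the Frobenius–Schur formula, the orthogonal part of $\Sigma$ minus its symplectic part is the number of solutions of $x^2=1$ in $G$, which is positive. So
$$r_0(F)\le\Sigma/2\le d/2.\tag{2.6}$$

With $\eta$ as in Lemma 2, put
$$\varepsilon=\min\big(1,(\log\delta)^{-1/2}\big),\qquad M=\Big(\frac12+\eta(\delta)\Big)\log\delta+\frac C\varepsilon ,$$
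and let $0<J<(\log d)/M$. We claim that the representations of degree at most $J$ contribute less than $\varepsilon d/J$ to $\Sigma$.

Suppose not. Then $J\ge1$, and Proposition 1 applies with $\Lambda=J/\varepsilon$. Let $K$ and $k$ be the fixed fields of $H$ and $\langle H,g\rangle$. Let $L\subset F$ be the extension of $K$ defined by the characters that $g$ inverts. Since $[K:\mathbb Q]\le J$, Lemma 2 gives
$$\log d-CJ/\varepsilon\le\log[L:K]\le\Big(\frac12+\eta(\delta)\Big)J\log\delta .$$
This says that $\log d\le JM$, a contradiction.

The representations of degree greater than $J$ contribute at most $d/J$. Letting $J$ increase to $(\log d)/M$, we obtain
$$\Sigma\le(1+\varepsilon)\frac{dM}{\log d}=\Big(\frac12+\eta(\delta)\Big)\frac{\log D}{\log d}.\tag{2.7}$$
Since $\log\log D=\log d+\log\log\delta$, (2.6) and (2.7) give
$$r_0(F)\log\log D\le\Big(\frac14+\eta(\delta)\Big)\log D+\frac d2\max(0,\log\log\delta).$$
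The last term is $\eta(\delta)\log D$, which proves the inequality.

For the fields of Theorem 1 we have $r_0\ge d/4$ and $d\to\infty$, so (2.6) and (2.7) force $\delta\to\infty$. Hence the upper limit is $\frac14$. ∎

If the expected equality $r=r_0$ holds, the constant $\frac12$ in (1.1) should thus be $\frac14$ for Galois fields with $\delta\to\infty$. Under GRH alone, we know only that the constant for $r$ lies between $\frac14$ and $\frac12$. We have not extended Theorem 2 to fields that are not Galois.

## 3. Bounded root discriminant

When $\delta$ is bounded, Theorem 2 says that $r_0=O(d/\log d)$. We now show that this is also sharp. As in [3, §4] we use a class field tower, but we place a large dihedral extension above each layer.

Take a cyclic cubic field in which at least seven primes ramify. By genus theory its class group has $3$-rank at least $6$. Its unit rank is $2$, so the Golod–Shafarevich theorem [15] shows that its $3$-class field tower is infinite. The layers $k$ are totally real and Galois over $\mathbb Q$. Their degrees $m$ are powers of $3$, and they all have the same root discriminant.

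Fix $a\ge2$ and put $K=k(\sqrt{-15})$. Let $A$ be the minus part, under complex conjugation, of the $7$-Sylow subgroup of the ray class group of $K$ modulo $7^a$. Let $L/K$ be the corresponding extension. It is Galois over $\mathbb Q$ and satisfies the hypotheses of Lemma 1. The fields $L$ increase with $k$.

The only quadratic subfield of $K$ is $\mathbb Q(\sqrt{-15})$, so $K$ contains no primitive seventh root of unity. Since $K$ is a CM field, the minus part of $\mathcal O_K^\times\otimes\mathbb Z_7$ is then trivial. The minus part of $(1+7\mathcal O_K)/(1+7^a\mathcal O_K)$ therefore injects into $A$, which gives
$$|A|\ge7^{m(a-1)}.\tag{3.1}$$

Put $F=NL$. We have $N\cap K=\mathbb Q$ and $|A|$ is odd, so $\mathrm{Gal}(F/K)=Q_8\times A$ and $d=16m|A|$. Lemma 1 and (1.2), applied to the representations $\pi\otimes\psi$, give
$$\min(r,r_0)\ge2|A|=\frac d{8m}\ge\frac{(a-1)\log7}{8}\cdot\frac d{\log d},$$
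where the last step uses (3.1).

On the other hand $\delta\le\delta_N\delta_K7^a\le C_0\,7^a$, with $C_0$ independent of $k$ and $a$. Also $\log\log D\ge\log d$, since $\delta\ge\sqrt{15}>e$. Thus
$$\min(r,r_0)\ge\frac18\cdot\frac{(a-1)\log7}{a\log7+\log C_0}\cdot\frac{\log D}{\log\log D}.$$
Taking $a$ large, we have proved:

**Theorem 3.** *For every $\varepsilon>0$ there is an infinite tower of Galois number fields of bounded root discriminant in which*
$$\min\big(r(F),r_0(F)\big)\ge\Big(\frac18-\varepsilon\Big)\frac{\log D}{\log\log D}.$$
*In particular, their zeta functions vanish at $\frac12$ to order at least $c\,d/\log d$, with $c>0$.*

This order is optimal for $r_0$ by Theorem 2, and for $r$ under GRH by (1.1). We do not know the best constant when $\delta$ is bounded.

## 4. A group-theoretic argument

It remains to prove Proposition 1. We use four published results on a finite group $\Gamma$.

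**(a)** If $\Gamma$ has at least $|\Gamma|/t$ irreducible representations, its Fitting subgroup has index at most $t^2$ (Guralnick and Robinson [7]). This depends on the classification of finite simple groups.

**(b)** If $\Gamma$ is nilpotent and all its irreducible representations have degree at most $b$, it has an abelian subgroup of index at most $b^4$ (Isaacs and Passman; see [8, Chapter 12]).

**(c)** If $\Gamma$ has an abelian subgroup of index $t$, it has a characteristic abelian subgroup of index at most $t^2$ (Chermak and Delgado; see [9, Theorem 1.41]).

**(d)** $|H^2(\Gamma,\mathbb C^\times)|\le|\Gamma|^{\log_2|\Gamma|}$ (Green [6], applied to the Sylow subgroups). Hence $\Gamma$ has at most $|\Gamma|^{1+\log_2|\Gamma|}$ irreducible projective representations, up to equivalence.

We also need an elementary count.

**Lemma 3.** *A group of order at most $2^\lambda$ has at most $(2q)^\lambda$ subgroups of index at most $q$.*

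*Proof.* Fix such a subgroup $H$ and draw $\lfloor\lambda\rfloor$ independent uniform elements. At each step, with probability at least $1/(2q)$, the new element lies in $H$ and enlarges the subgroup generated so far, unless that subgroup is already $H$. Each enlargement at least doubles the order. So the elements generate exactly $H$ with probability at least $(2q)^{-\lambda}$. These events are disjoint for distinct $H$. ∎

*Proof of Proposition 1.* All implied constants are absolute.

**Choice of a degree.** Since $\sum_{i\ge0}(i+1)^{-2}<2$, there is a power $j=2^i\le2J$ with the following property. The set $\mathcal R$ of self-dual irreducible representations with $j/2<\dim\rho\le\min(j,J)$ satisfies
$$\sum_{\rho\in\mathcal R}\dim\rho\ge\frac d{2(i+1)^2\Lambda}.$$
For a set $\mathcal T$ of irreducible representations, write $w(\mathcal T)=\sum_{\tau\in\mathcal T}(\dim\tau)^2$. Using $(i+1)^2\le\frac94\,2^i$, we get
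$$w(\mathcal R)\ge\alpha d,\quad\alpha=\frac{2^i}{4(i+1)^2\Lambda},\qquad|\mathcal R|\ge\frac d{18\Lambda^3}.\tag{4.1}$$
Replace $G$ by its quotient by the common kernel of $\mathcal R$. We keep $d$ for the original order, so that $|G|\le d$. The conclusion for this quotient pulls back to the original group.

**A bound for all degrees.** This step is a dual form of an argument of Neumann [11]. Let $\mathcal S=\mathcal R\cup\{1\}$. Let $\mathcal S^t$ be the set of irreducible constituents of tensor products of $t$ members of $\mathcal S$. By the Burnside–Brauer theorem, every irreducible $\tau$ lies in some $\mathcal S^t$. Call the least such $t$ the length of $\tau$.

Let $\tau\mathcal S$ be the set of constituents of the products $\tau\otimes\rho$ with $\rho\in\mathcal S$. Since $\mathcal S$ is self-dual, their lengths differ from that of $\tau$ by at most $1$. The representation $\tau\otimes\bigoplus_{\rho\in\mathcal S}(\dim\rho)\rho$ embeds in $\dim\tau$ copies of the regular representation. Comparing dimensions gives
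$$w(\tau\mathcal S)\ge w(\mathcal S)\ge\alpha d .$$
For $\tau$ of lengths $0,3,6,\dots$, the sets $\tau\mathcal S$ are disjoint. So all lengths are less than $3/\alpha$, and all irreducible degrees are at most $b=j^{3/\alpha}$.

Let $\Phi$ be the Fitting subgroup of $G$. By (a) and (4.1),
$$[G:\Phi]\le324\Lambda^6.\tag{4.2}$$
The irreducible degrees of $\Phi$ are also at most $b$. By (b) and (c), there is an abelian subgroup $B\subset\Phi$, normal in $G$, with $[\Phi:B]\le b^8$. Put $\lambda=\log_2[G:B]$. Then
$$\lambda\le\log_2(324\Lambda^6)+96\,i(i+1)^2\,2^{-i}\Lambda .$$
Since $2^i\le2\Lambda$, this gives
$$(i+1)\lambda=O(\Lambda).\tag{4.3}$$

**The shape of one representation.** Fix $\rho\in\mathcal R$. Consider the triples $(H,\sigma,g)$ such that
$$B\subset H,\qquad\rho=\operatorname{Ind}_H^G\sigma,\qquad g\in N_G(H),\qquad g^2\in H,\qquad\sigma^g\simeq\bar\sigma .$$
One such triple is $(G,\rho,1)$. Choose one with $H$ minimal.

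*Claim. If $E$ is a normal subgroup of $H$, normalized by $g$, and $\sigma(E)$ is abelian, then $\sigma(E)$ consists of scalars.*

Let $\chi$ be a linear constituent of $\sigma|_E$. Let $H'$ be its stabilizer in $H$, and $\sigma'$ the Clifford correspondent of $\sigma$ over $\chi$. Since $\sigma^g\simeq\bar\sigma$, some $g'\in Hg$ satisfies $\chi^{g'}=\bar\chi$. Then $g'$ normalizes $H'$ and $g'^2\in H'$. By uniqueness of the Clifford correspondent, $\sigma'^{g'}\simeq\bar\sigma'$.

So, provided that $B\subset H'$, minimality gives $H'=H$, and $\sigma(E)$ is scalar. The proviso holds for $E=B$, because $B$ is abelian. Thus $\sigma(B)$ is scalar, and the proviso then holds for every $E$. This proves the claim.

Put $P=H\cap\Phi$, and let $c$ be the nilpotency class of $\sigma(P)$. If $c\ge3$, the term $\gamma_{c-1}(P)$ of the lower central series has abelian but non-central image, contrary to the claim. So $c\le2$.

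The kernel of $\sigma$ is stable under $g$, so the claim also applies to the preimage $Z\subset P$ of the centre of $\sigma(P)$. Hence $Z$ is the set of elements of $P$ that act as scalars. It is normal in $H$, and it contains $B$ and all commutators of $P$.

The operators $\sigma(x)$, for $x$ in distinct cosets of $Z$ in $P$, are eigenvectors for conjugation by $P$ with distinct eigencharacters. They are therefore linearly independent, and
$$[P:Z]\le(\dim\sigma)^2\le j^2 .$$
Also $[G:H]\le\dim\rho\le\min(j,J)$. With (4.2), we obtain
$$[\Phi:Z]\le j^3,\qquad|H/Z|=O(\Lambda^8).\tag{4.4}$$

**Counting the shapes.** Attach four data to $\rho$: the subgroup $H$, the coset $Hg$, the subgroup $Z$, and the projective representation of $H/Z$ defined by $\sigma$.

By Lemma 3, applied to $G/B$ and $\Phi/B$, the first three take at most
$$(2j)^\lambda\cdot j\cdot(2j^3)^\lambda$$
values. By (4.3), this is $e^{O(\Lambda)}$. By (d) and (4.4), the fourth then takes at most $e^{O(\log^2(2\Lambda))}$ values. So (4.1) provides at least $d\,e^{-O(\Lambda)}$ members of $\mathcal R$ with the same data.

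Let $\sigma_0$ belong to one of these members. The others have $\sigma=\sigma_0\otimes\chi$, for distinct linear characters $\chi$ of $H$. The relations $\sigma^g\simeq\bar\sigma$ and $\sigma_0^g\simeq\bar\sigma_0$ give
$$\bar\sigma_0\otimes\chi\chi^g\simeq\bar\sigma_0 .$$
A linear character that fixes $\bar\sigma_0$ in this way occurs in $\sigma_0\otimes\bar\sigma_0$, so there are at most $j^2$ of them.

The homomorphism $\chi\mapsto\chi\chi^g$ thus takes at most $j^2$ values on a set of $d\,e^{-O(\Lambda)}$ characters. Its kernel has at least $d\,e^{-O(\Lambda)}$ elements, as required. ∎

## References

[1] J. V. Armitage, *Zeta functions with a zero at $s=\frac12$*, Invent. Math. 15 (1972), 199–205.

[2] A. Bailleul, *Chebyshev's bias in dihedral and generalized quaternion Galois groups*, Algebra Number Theory 15 (2021), 999–1041.

[3] J. Bourgain, L. Clozel, J.-P. Kahane, *Principe d'Heisenberg et fonctions positives*, Ann. Inst. Fourier 60 (2010), 1215–1232.

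[4] A. Fröhlich, *Artin root numbers and normal integral bases for quaternion fields*, Invent. Math. 17 (1972), 143–166.

[5] A. Fröhlich, J. Queyrut, *On the functional equation of the Artin $L$-function for characters of real representations*, Invent. Math. 20 (1973), 125–138.

[6] J. A. Green, *On the number of automorphisms of a finite group*, Proc. Roy. Soc. London A 237 (1956), 574–581.

[7] R. M. Guralnick, G. R. Robinson, *On the commuting probability in finite groups*, J. Algebra 300 (2006), 509–528.

[8] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[9] I. M. Isaacs, *Finite Group Theory*, Amer. Math. Soc., 2008.

[10] B. Mazur, K. Rubin, *Finding large Selmer rank via an arithmetic theory of local constants*, Ann. of Math. 166 (2007), 579–612.

[11] P. M. Neumann, *Two combinatorial problems in group theory*, Bull. London Math. Soc. 21 (1989), 456–458.

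[12] A. M. Odlyzko, *Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results*, Sém. Théor. Nombres Bordeaux 2 (1990), 119–141.

[13] OpenAI, *Ten Advances in Mathematics and Theoretical Computer Science*, 2026, Chapter 1.

[14] D. E. Rohrlich, *Galois theory, elliptic curves, and root numbers*, Compositio Math. 100 (1996), 311–349.

[15] P. Roquette, *On class field towers*, in *Algebraic Number Theory* (Cassels and Fröhlich, eds.), Academic Press, 1967, 231–249.

[16] J. Tate, *Number theoretic background*, Proc. Sympos. Pure Math. 33, part 2 (1979), 3–26.

[17] D. Ulmer, *Elliptic curves with large rank over function fields*, Ann. of Math. 155 (2002), 295–315.

[18] Z. Xu, *Regularity and sharp constants in the Fourier sign uncertainty principle*, arXiv:2612.29909.

[19] A. Zykin, *Asymptotic properties of Dedekind zeta functions in families of number fields*, arXiv:0912.0441.
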